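\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{A Single Set Freiman Theorem with Polynomial Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B\subseteq\Z$ be finite and nonempty, with $|A+B|\le K|A|$ and $|A|\le L|B|$, where $L\ge3$. For fixed $K$, we show that $B$ is contained in a generalized arithmetic progression of rank $O(\log L)$ and volume $L^{O(1)}|A|$. It is also contained in a $2$-proper ellipsoid progression with the same bounds on rank and size, and here the exponent of $L$ tends to $0$ as $K\to1$. Both the logarithmic rank and the polynomial size are necessary. As an application, write $|A+B|=|A|+|B|+r$ and suppose that $B$ has Freiman dimension one. We obtain the exact conclusion of the $3k-4$ Theorem for $B$, namely a covering arithmetic progression with at most $|B|+r+1$ terms, whenever
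$$|B|+r\le \frac{c|A|}{\log L\,\log\log L},$$
where $c>0$ is absolute. Grynkiewicz's single set theorem gives this conclusion for $|B|+r$ up to about $|A|\sqrt{2/L}$. Our range is optimal up to a factor $O(\log\log L)$.
\end{abstract}

\maketitle

\section{Introduction}

The sumset of two subsets $A$ and $B$ of an abelian group is $A+B=\{a+b:\,a\in A,\,b\in B\}$, and $nB$ denotes the sum of $n$ copies of $B$. Intervals $[x,y]$ consist of integers. Implied constants are absolute unless a subscript shows otherwise. A \emph{generalized arithmetic progression} of rank $d$ and volume $N_1\cdots N_d$ is a set $\{v_0+\sum_{i=1}^d x_iv_i:\,x_i\in[0,N_i-1]\}$. An \emph{ellipsoid progression} of rank $d$ (see \cite{Manners}) is a set $\varphi(\mathcal E\cap\Z^d)$, where $\varphi:\Z^d\to\Z$ is a homomorphism and $\mathcal E\subseteq\R^d$ is a solid ellipsoid centered at $0$. It is \emph{$s$-proper} if $\varphi$ is injective on $s\mathcal E\cap\Z^d$. Thus a $2$-proper ellipsoid progression is Freiman isomorphic to the set of all lattice points in an ellipsoid.

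Freiman's Theorem \cite{Freiman} places a set of integers with small sumset inside a progression of bounded rank and comparable size. Its best known exact case is the $3k-4$ Theorem, which is due to Freiman and was developed for distinct summands in \cite{LS} and \cite{Stan}. Write $|A+B|=|A|+|B|+r$, and let $P_B$ be the shortest arithmetic progression containing $B$. That theorem gives $|P_B|\le|B|+r+1$, and the same for $A$, when $r\le\min\{|A|,|B|\}-4$. Such a hypothesis is very restrictive when $A$ is much larger than $B$. Grynkiewicz \cite{Gry} showed that much less is needed if one asks only for the structure of $B$. In its parameter-free form, his result reads as follows.

\begin{theirtheorem}\label{thm-gry}
If $A,B\subseteq\Z$ are finite and nonempty, $|B|\ge3$, and
$$|A+B|=|A|+|B|+r<\Big(\sqrt{|A|}+\sqrt{|B|/2-1}\Big)^2,$$
then $|P_B|\le|B|+r+1$.
\end{theirtheorem}

Put $K=|A+B|/|A|$ and $L=|A|/|B|$. Theorem \ref{thm-gry} covers $K$ up to roughly $1+\sqrt{2/L}$, where two-dimensional examples appear. This leaves the general single set problem: what is the structure of $B$ when $K$ is arbitrary and $L$ is large?

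Pl\"unnecke's inequality gives $|B+B|\le K^2L|B|$, but inserting this into Freiman's Theorem produces a progression whose size is exponential in $L$. One does better by passing to an iterated sumset of $B$, as in \cite[Section 2.6]{TV}, and then using Sanders's theorem on sets of relative polynomial growth \cite[Theorem 2.7]{SandersBull} or Raghavan's bounds \cite{Rag}. As far as we know, these routes all give bounds that are superpolynomial in $L$. In another direction, arguments with dissociated sets \cite{SandersShk,SY} put $B$ in a progression, in general not proper, of rank $O(K\log 2|A|)$ and volume $(2|A|)^{O(K)}$. These bounds do not take the size of $B$ into account.

Our main result gives polynomial dependence on $L$ for every $K$.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ with the following property. Let $A,B\subseteq\Z$ be finite, nonempty subsets with $|A+B|\le K|A|$ and $|A|\le L|B|$, where $L\ge3$, and set
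$$n=\big\lceil CK\log(2K)\log(KL)\big\rceil.$$
\begin{itemize}
\item[(i)] $B$ is contained in a generalized arithmetic progression of rank at most $n$ and volume at most $e^n|A|$.
\item[(ii)] For any $b_0\in B$, there is a $2$-proper ellipsoid progression $P$ of rank at most $n$ such that
$$B-b_0\subseteq P\subseteq n(B-B)\quad\text{and}\quad |P|\le\min\{e^n,K^{2n}\}\,|A|.$$
\end{itemize}
\end{theorem}

In particular, $|P|\le L^{O(K-1)}|A|$ when $K\le2$, and $|P|\le L^{O(K\log 2K)}|A|$ when $L\ge K$.

A set $B\subseteq\Z$ with $|B|\ge2$ has \emph{Freiman dimension one} if it is not Freiman isomorphic to a non-collinear subset of $\Z^2$. Equivalently, every map $B\to\R$ that preserves all relations $b_1+b_2=b_3+b_4$ is affine. For such sets, Theorem \ref{thm-main} bounds the length of an ordinary arithmetic progression.

\begin{corollary}\label{cor-dimone}
If $B$ has Freiman dimension one in Theorem \ref{thm-main}, then $P_B-P_B\subseteq n(B-B)$ and $|P_B|\le\min\{e^n,K^{2n}\}\,|A|$.
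\end{corollary}

From this we recover the exact bound of Theorem \ref{thm-gry} in a much longer range. Once the higher-dimensional sets $B$ are excluded, the factor $\sqrt L$ in that theorem is replaced by little more than $\log L$.

\begin{theorem}\label{thm-exact}
There is an absolute constant $c>0$ with the following property. Let $A,B\subseteq\Z$ be finite, nonempty subsets with $|A+B|=|A|+|B|+r$ and $|A|\le L|B|$, where $L\ge3$. Suppose $B$ has Freiman dimension one.
\begin{itemize}
\item[(i)] If $|B|+r\le c|A|/\log L$, then $|P_B|\le2(|B|+r)$.
\item[(ii)] If $|B|+r\le c|A|/(\log L\log\log L)$, then $|P_B|\le|B|+r+1$.
\end{itemize}
\end{theorem}

To see how close these results are to best possible, consider
$$B=[0,q]\cup\{2q,4q,\ldots,2^mq\},\qquad A=iB,\qquad D=2^mq.$$
The relations $0+2x=x+x$ show that $B$ has Freiman dimension one, and $|P_B|=D+1$. For $v\in[0,D-1]$, let $\ell(v)$ be the binary digit sum of $\lfloor v/q\rfloor$, increased by $1$ if $q\nmid v$. For $u\ge0$, the least number of elements of $B$ with sum $v+uD$ is $\ell(v)+u$. Therefore
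$$|A|=\sum_v\max\{0,\,i+1-\ell(v)\}\quad\text{and}\quad |B|+r=\#\{v:\,\ell(v)\le i+1\}.$$
First take $i=m-2$ with $m\ge5$. Then $|B|+r<D$ and $(m/2-2)D\le|A|\le mD$. So $|B|+r=O(|A|/\log L)$ with $L=m2^m$, and yet $|P_B|>|B|+r+1$. Hence the hypothesis of Theorem \ref{thm-exact}(ii) cannot be relaxed by more than a factor $O(\log\log L)$, however large $|B|$ is.

Next take $q=1$ and $i=\lfloor pm\rfloor$, where $0<p<1/2$ is fixed and $m\to\infty$. Then $|A+B|/|A|\to(1-p)/p$ and $|A|=2^{(H(p)+o(1))m}$, where $H$ is the binary entropy. Thus the exponent of $L$ in Corollary \ref{cor-dimone}, and so in Theorem \ref{thm-main}(ii), must be at least $1/H(\frac1{K+1})-1$. This is positive for every $K>1$, and it has order $K/\log K$ for large $K$.

Finally, let $B=\{0,1,N,\ldots,N^{m-1}\}$ and $A=mB$, so that one may take $K=2$ and $L=4^m$. Since $|iB|=\binom{i+m}{m}$ for $i<N$, any progression containing $B$ with volume bounded in terms of $m$ has rank at least $m$ when $N$ is large. So rank of order $\log L$ is necessary.

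When $K$ is close to $1$, Theorem \ref{thm-main} can be rescaled. This gives a counterpart of Theorem \ref{thm-gry} in all ranks at once, with constants that do not depend on the rank.

\begin{corollary}\label{cor-scale}
There is an absolute constant $c>0$ with the following property. Let $A,B\subseteq\Z$ be finite, nonempty subsets with $0\in B$ and $|A|\le L|B|$, where $L\ge3$, and let $s\ge1$ be an integer. If $|A+B|\le(1+\frac{c}{s\log L})|A|$, then $B$ is contained in a $2s$-proper ellipsoid progression $P$ of rank $O(\log L)$ with $|sP|\le2|A|$.
\end{corollary}

The difficulty in Theorem \ref{thm-main} is that the rank $d$ can have order $\log L$. The usual ways of passing from a large spectrum to a Bohr set, and of making a progression proper, each cost a factor $d^{O(d)}$, whereas we can afford only $e^{O(d)}$. We replace both steps by a greedy construction of Euclidean lattices. It is controlled by the covering radius bound for stable lattices that follows from the work of Regev and Stephens-Davidowitz \cite{RS} and the slicing theorem of Klartag and Lehec \cite{KL}. We run the construction twice, first on the large spectrum and then on $B$ itself. The surrounding outline (modelling, Bogolyubov's argument and covering) is that of Ruzsa and Chang; see \cite{Chang} and \cite[Chapter 5]{TV}.

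\section{Preliminaries}

We use the following standard results from additive combinatorics. For the first, see \cite{Ruzsa89} and \cite[Section 6.5]{TV}.

\begin{theirtheorem}[Pl\"unnecke--Ruzsa]\label{thm-pr}
Let $A,B,B_1,\ldots,B_j$ be finite, nonempty subsets of an abelian group.
\begin{itemize}
\item[(i)] If $|A+B|\le K|A|$, then $|mB-m'B|\le K^{m+m'}|A|$ for all $m,m'\ge0$.
\item[(ii)] If $|A+B_i|\le K_i|A|$ for each $i$, then some nonempty $A'\subseteq A$ satisfies $|A'+B_1+\cdots+B_j|\le K_1\cdots K_j|A'|$.
\end{itemize}
\end{theirtheorem}

\begin{theirtheorem}[Ruzsa; see {\cite[Lemma 5.26]{TV}}]\label{thm-model}
Let $B\subseteq\Z$ be finite and nonempty, and let $s\ge2$ and $N>2s|sB-sB|$ be integers. Then some $B'\subseteq B$ with $|B'|\ge|B|/s$ is Freiman isomorphic of order $s$ to a subset of $\Z/N\Z$.
\end{theirtheorem}

A set is \emph{dissociated} if its subsets have distinct sums. We write $\mu_X$ for the uniform probability measure on $X$, and $\widehat\mu(\chi)=\sum_x\mu(x)\chi(x)$.

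\begin{theirtheorem}[Chang \cite{Chang}]\label{thm-chang}
If $X\subseteq\Z/N\Z$ has density $\alpha>0$, then each dissociated subset of $\{\chi:\,|\widehat{\mu_X}(\chi)|\ge\varepsilon\}$ has size $O(\varepsilon^{-2}\log(2/\alpha))$.
\end{theirtheorem}

We also use Kneser's Theorem \cite[Theorem 5.5]{TV}: if $H$ is the stabilizer of a finite sumset $X+Y$, then $|X+Y|\ge|X+H|+|Y+H|-|H|$.

A \emph{lattice} $\Gamma$ is a discrete subgroup of a Euclidean space. Its determinant $\det\Gamma$ and covering radius $\cov\Gamma$ are computed within its span, and $\det\{0\}=1$. We put $\Gamma(R)=\{x\in\Gamma:\,|x|\le R\}$. If $\Gamma'$ is a primitive sublattice, then $\Gamma/\Gamma'$ is identified with the projection of $\Gamma$ orthogonally to $\Gamma'$. It has determinant $\det\Gamma/\det\Gamma'$ and covering radius at most $\cov\Gamma$. Let $V_d(R)$ be the volume of a $d$-dimensional ball of radius $R$, so that $V_d(R)\le e^{\pi R^2}$ and $V_d(R)\le(2\pi eR^2/d)^{d/2}$. If $\Gamma$ has rank $d$, then
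\begin{equation}\label{eq-count}
|\Gamma(\sqrt d)|\ge\frac1{\det\Gamma}\quad\text{and}\quad|\Gamma(R)|\le\frac{V_d(R+\cov\Gamma)}{\det\Gamma}.
\end{equation}
The first bound comes from averaging over translates of a unit cube, and the second from the Voronoi tiling.

A lattice is \emph{stable} if it has determinant $1$ and all its sublattices have determinant at least $1$.

\begin{theirtheorem}\label{thm-lattice}
Let $\Gamma$ be a lattice of rank $d\ge1$.
\begin{itemize}
\item[(i)] If $\Gamma$ is stable, then $\cov\Gamma\le\kappa\sqrt d$, where $\kappa\ge1$ is absolute.
\item[(ii)] If all sublattices of $\Gamma$ have determinant at least $1$, then $|\Gamma(R)|\le2\exp(O(R^2\log^2 2d))$.
\end{itemize}
\end{theirtheorem}

Part (ii) is immediate from the reverse Minkowski theorem, the main result of \cite{RS}. For part (i), it is shown in \cite[Section 6]{RS} that $\cov\Gamma=O(L_d\sqrt d)$, where $L_d$ is the largest isotropic constant of a symmetric convex body of dimension at most $d$. By \cite{KL}, $L_d=O(1)$.

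Every lattice $\Lambda$ has a \emph{canonical filtration} $\{0\}=\Lambda_0\subset\cdots\subset\Lambda_l=\Lambda$ by primitive sublattices; see \cite{Stuhler}, \cite{Grayson} or \cite[Section 2]{RS}. Each $\Lambda_i/\Lambda_{i-1}$ is a stable lattice dilated by a factor $\sigma_i$, and $\sigma_1<\cdots<\sigma_l$. For $\sigma>0$, let $\Lambda[\sigma]$ be the last $\Lambda_i$ with $\sigma_i\le\sigma$, or $\{0\}$ if there is none. Then $\Lambda[\sigma]$ is the largest sublattice $\Lambda'$ minimizing $\sigma^{-\rk\Lambda'}\det\Lambda'$. In particular,
\begin{equation}\label{eq-quot}
\text{each sublattice of $\Lambda/\Lambda[\sigma]$ of rank $j\ge1$ has determinant greater than $\sigma^j$.}
\end{equation}
Orthogonal projection does not increase volumes, so every sublattice $\Lambda'\subseteq\Lambda$ satisfies
\begin{equation}\label{eq-meet}
\det\Lambda'\ge\sigma^j\det(\Lambda'\cap\Lambda[\sigma]),\quad\text{where }j=\rk\Lambda'-\rk(\Lambda'\cap\Lambda[\sigma]).
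\end{equation}
Squared covering radii are subadditive along a filtration, so Theorem \ref{thm-lattice}(i) gives
\begin{equation}\label{eq-cov}
\cov\Lambda[\sigma]\le\kappa\sigma\sqrt{\rk\Lambda[\sigma]}.
\end{equation}

We will need to extend a locally additive map from a ball to the whole lattice.

\begin{lemma}\label{lem-extend}
Let $\Gamma$ be a lattice with $\cov\Gamma\le\rho$, where $\rho>0$. Then each $u\in\Gamma$ is a sum of $\lceil|u|/\rho\rceil$ elements of $\Gamma(3\rho)$. If $F:\Gamma(6\rho)\to\Z$ satisfies $F(u+v)=F(u)+F(v)$ whenever $u,v,u+v\in\Gamma(6\rho)$, then $F$ agrees on $\Gamma(3\rho)$ with a homomorphism $\Gamma\to\Z$.
\end{lemma}

\begin{proof}
For the first claim, divide the segment from $0$ to $u$ into $\lceil|u|/\rho\rceil$ equal parts, and move each division point to a nearest lattice point.

Since $F(-v)=-F(v)$, it remains to show that $\sum F(v_i)=0$ whenever $v_1,\ldots,v_m\in\Gamma(3\rho)$ have sum $0$. Put $p_i=v_1+\cdots+v_i$, and choose an integer $J\ge1$ with $|p_i|\le J\rho$ for all $i$. For $l\in[0,J]$, let $p_{i,l}$ be a lattice point nearest to $(l/J)p_i$. The four points $p_{i-1,l-1}$, $p_{i,l-1}$, $p_{i-1,l}$, $p_{i,l}$ are within $6\rho$ of one another. Hence
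$$F(p_{i,l}-p_{i-1,l})-F(p_{i,l-1}-p_{i-1,l-1})=F(p_{i,l}-p_{i,l-1})-F(p_{i-1,l}-p_{i-1,l-1}).$$
As $p_{0,l}=p_{m,l}=0$, summing over $i$ shows that $\sum_iF(p_{i,l}-p_{i-1,l})$ does not depend on $l$. This sum is $0$ for $l=0$, and it is $\sum F(v_i)$ for $l=J$.
\end{proof}

\section{The Proof}

We start with the greedy construction. Let $\Gamma$ be a lattice, let $G$ be an abelian group, and let $\varphi:\Gamma\to G$ be a homomorphism with kernel $\Lambda$. For sublattices $\Lambda'\subseteq\Lambda$, define
$$\omega(\Lambda')=4^{\rk\Gamma-\rk\Lambda'}\,\frac{\det\Lambda'}{\det\Gamma},\qquad\Phi(\Gamma)=\min_{\Lambda'\subseteq\Lambda}\omega(\Lambda')=\omega(\Lambda[4]).$$
To \emph{adjoin} $b\in G$ is to replace $\Gamma$ by the orthogonal sum $\Gamma\oplus\Z\mathbf e$, where $|\mathbf e|=1$, and to extend $\varphi$ by $\varphi(\mathbf e)=b$.

\begin{lemma}\label{lem-potential}
With this notation, the following hold.
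\begin{itemize}
\item[(i)] $|\varphi(\Gamma(8\kappa\sqrt{\rk\Gamma}))|\ge\Phi(\Gamma)$.
\item[(ii)] If adjoining $b$ multiplies $\Phi$ by less than $2$, then $b=\varphi(w)$ for some $w\in\Gamma$ at distance less than $2$ from the span of $\Lambda[8]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each quotient $\Lambda_i/\Lambda_{i-1}$ in the canonical filtration of $\Lambda$, take its open Voronoi cell and dilate it by $\min\{1,4/\sigma_i\}$. Let $\Omega$ be the orthogonal product of these sets and a centered cube of side $4$ in the orthogonal complement of $\Lambda$ in the span of $\Gamma$. Then $\Omega$ has volume $\Phi(\Gamma)\det\Gamma$. By Theorem \ref{thm-lattice}(i), it lies in the ball of radius $4\kappa\sqrt{\rk\Gamma}$.

No two points of $\Omega$ differ by an element of $\Lambda_i\setminus\Lambda_{i-1}$, since their $i$th components would then differ by a nonzero element of $\Lambda_i/\Lambda_{i-1}$. By averaging, some translate of $\Omega$ contains at least $\Phi(\Gamma)$ points of $\Gamma$, and these have distinct images under $\varphi$. Subtracting one of them from all of them proves (i).

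(ii) Let $\Lambda^+$ attain the minimum $\Phi^+$ for the enlarged lattice, and put $\Lambda'=\Lambda^+\cap\Gamma$. If $\Lambda^+=\Lambda'$, then $\Phi^+=4\omega(\Lambda')\ge4\Phi(\Gamma)$, contrary to assumption. So $\Lambda^+=\Lambda'\oplus\Z(q\mathbf e-w)$ with $q\ge1$, $w\in\Gamma$ and $qb=\varphi(w)$. If $\delta$ is the distance from $w$ to the span of $\Lambda'$, then
$$\omega(\Lambda')\sqrt{q^2+\delta^2}=\Phi^+<2\Phi(\Gamma).$$
This forces $q=1$, $\delta<2$ and $\omega(\Lambda')<2\Phi(\Gamma)$. Now \eqref{eq-meet} with $\sigma=8$ gives $\omega(\Lambda')\ge2^j\omega(\Lambda'\cap\Lambda[8])\ge2^j\Phi(\Gamma)$. Hence $j=0$, which means that $\Lambda'$ lies in the span of $\Lambda[8]$.
\end{proof}

By the \emph{greedy process} on a set $\Sigma\subseteq G$, we mean adjoining elements of $\Sigma$ one at a time, each at least doubling $\Phi$, for as long as this is possible. If the process stops, then Lemma \ref{lem-potential}(ii) applies to every element of $\Sigma$. The next lemma bounds its length by a count of Sauer--Shelah type.

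\begin{lemma}\label{lem-dim}
Let $k\ge1$ be an integer, and suppose $\Sigma\subseteq G$ has no dissociated subset with more than $k$ elements. Then there are $m=O(k)$ and a homomorphism $\psi:\Z^m\to G$, with kernel $\Lambda$, such that each element of $\Sigma$ equals $\psi(w)$ for some $w\in\Z^m$ at distance less than $2$ from the span of $\Lambda[8]$.
\end{lemma}

\begin{proof}
Run the greedy process on $\Sigma$ from the zero lattice, for which $\Phi=1$. Suppose it has adjoined $b_1,\ldots,b_m$ with $m\ge k$, and let $\psi(y)=\sum y_ib_i$. It suffices to show that $m=O(k)$. Put $q=\lceil8\kappa\rceil m$, and let $Y$ be the set of $y\in\Z_{\ge0}^m$ with $\sum y_i\le q$. Every integer vector of length at most $8\kappa\sqrt m$ lies in $Y-Y$. So Lemma \ref{lem-potential}(i) gives $2^m\le|\psi(Y)|^2$.

Order $\Z^m$ by coordinate sum, breaking ties lexicographically. This order is translation invariant. Let $y$ be the least element of $Y$ with a given value of $\psi$. Suppose two distinct subsets $I,J$ of its support satisfy $\sum_Ib_i=\sum_Jb_i$, with $1_I$ preceding $1_J$. Then $y-1_J+1_I$ is an earlier element of $Y$ with the same value, which is impossible. So the $b_i$ with $y_i\ne0$ are distinct and form a dissociated set, and there are at most $k$ of them. Therefore
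$$2^{m/2}\le|\psi(Y)|\le\sum_{i\le k}\binom mi\binom qi\le(eq/k)^{2k},$$
and this bounds $m/k$ by an absolute constant.
\end{proof}

From now until the end of the proof of Theorem \ref{thm-main}, let $A$, $B$, $K$ and $L$ be as in that theorem, translated so that $b_0=0\in B$. Let $t$ be the least positive integer with $2^t\ge24tKL$, and set
$$k=\lceil Kt\log_2(2K)\rceil.$$
Then $t=O(\log KL)$, so it is enough to prove the theorem with $n=O(k)$. Note that $t\le k$, $L\le e^k$ and $K\log k=O(k)$.

The following proposition supplies a lattice whose value of $\Phi$ is already close to $|A|$. The point of its proof is that Bogolyubov's argument needs the large characters to be close to $1$ only on average. That condition defines an ellipsoid of large volume.

\begin{proposition}\label{prop-base}
There are a lattice $\Gamma_0$, of rank $O(k)$ and covering radius $O(\sqrt k)$, and a homomorphism $\varphi:\Gamma_0\to\Z$ such that $\Phi(\Gamma_0)\ge e^{-O(k)}|A|$ and
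$$\varphi(\Gamma_0(R))\subseteq\lceil R/\sqrt k\,\rceil\, t\,(B-B)\quad\text{for all }R>0.$$
\end{proposition}

\begin{proof}
\emph{Step 1: the large spectrum.} Choose a prime $N$ with $6tK^{6t}|A|<N\le12tK^{6t}|A|$, and let $G=\Z/N\Z$. By Theorems \ref{thm-pr}(i) and \ref{thm-model}, some $B'\subseteq B$ with $|B'|\ge|B|/(3t)$ is Freiman isomorphic of order $3t$ to a set $X\subseteq G$. The isomorphism induces an injection
$$f:t(X-X)\to t(B-B)$$
with $f(x+y)=f(x)+f(y)$ whenever $x$, $y$ and $x+y$ lie in its domain.

Put $\mu=\mu_X$, $Z=\sum_\chi|\widehat\mu(\chi)|^{2t}$ and $\nu(\chi)=|\widehat\mu(\chi)|^{2t}/Z$. By Parseval's identity and the Cauchy--Schwarz inequality, $Z\ge N/|tX|\ge N/(K^t|A|)$. Let $\Sigma=\{\chi:\,|\widehat\mu(\chi)|^2\ge1/(2K)\}$. Then
$$\sum_{\chi\notin\Sigma}|\widehat\mu(\chi)|^{2t}\le(2K)^{1-t}\frac N{|X|}\le\frac{6tKL}{2^t}\cdot\frac N{K^t|A|}\le\frac Z4,$$
so $\nu(\Sigma)\ge3/4$. The trivial character has mass $1/Z<1/6$, so $\Sigma$ contains a nontrivial character and generates $\widehat G$. The density of $X$ is at least $1/(36t^2K^{6t}L)$. Thus, by Theorem \ref{thm-chang}, all dissociated subsets of $\Sigma$ have size $O(k)$.

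Apply Lemma \ref{lem-dim} to $\Sigma\subseteq\widehat G$. We obtain a surjection $\psi:\Z^m\to\widehat G$ with $m=O(k)$, whose kernel $\Lambda$ has determinant $N$. Let $W\subseteq\R^m$ be the orthogonal complement of $\Lambda[8]$, and let $d=\dim W$. Each $\chi\in\Sigma$ has a preimage under $\psi$ whose projection $w_\chi$ to $W$ satisfies $|w_\chi|<2$.

\emph{Step 2: an ellipsoid mapping into $t(X-X)$.} Let $M\subseteq W$ be the lattice dual to $\Lambda/\Lambda[8]$. Then
$$\det M=\det\Lambda[8]/N\le8^m/N.$$
For $u\in M$, the character $w\mapsto e^{2\pi i\,w\cdot u}$ of $\Z^m$ is trivial on $\Lambda$. So there is a unique $g(u)\in G$ with $\psi(w)(g(u))=e^{2\pi i\,w\cdot u}$ for all $w\in\Z^m$. The map $g:M\to G$ is a homomorphism with kernel $M\cap\Z^m$, and $\chi(g(u))=e^{2\pi i\,w_\chi\cdot u}$ for $\chi\in\Sigma$.

Put $k'=\max\{k,m\}$, and define a positive definite quadratic form on $W$ by
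$$Q(u)=\sum_{\chi\in\Sigma}\nu(\chi)(w_\chi\cdot u)^2+\frac{|u|^2}{k'}.$$
Its trace is at most $5$. If $u\in M$ and $Q(u)\le1/100$, then
$$\sum_\chi\nu(\chi)\operatorname{Re}\chi(g(u))\ge\frac34-\frac{2\pi^2}{100}-\frac14>0.$$
By Fourier inversion, this implies $g(u)\in t(X-X)$.

Let $\rho=\kappa\sqrt{k'}$, and give $W$ the new Euclidean norm $\|u\|=60\rho\sqrt{Q(u)}$. All lattice notation in the rest of this proof refers to this norm. Applying the arithmetic-geometric mean inequality to the eigenvalues of $Q$, we see that the change of norm multiplies $\det M$ by at most $(60\rho)^d(5/d)^{d/2}=e^{O(k)}$. (For $d=0$ the factor is $1$.) Set $\Gamma_0=M[1]$. Then
$$\cov\Gamma_0\le\rho,\qquad\det\Gamma_0\le\det M\le e^{O(k)}/N,\qquad g(\Gamma_0(6\rho))\subseteq t(X-X).$$

\emph{Step 3: return to $\Z$.} By Lemma \ref{lem-extend}, there is a homomorphism $\varphi:\Gamma_0\to\Z$ that agrees with $f\circ g$ on $\Gamma_0(3\rho)$. Since $\rho\ge\sqrt k$, the same lemma gives the stated inclusion for $\varphi(\Gamma_0(R))$.

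To bound $\Phi(\Gamma_0)$, we estimate $|\varphi(\Gamma_0(\rho))|$ in two ways. By \eqref{eq-count}, $|\Gamma_0(\rho)|\ge e^{-O(k)}N$. Two points of $\Gamma_0(\rho)$ with the same image under $g$ differ by some $u\in\Z^m$ with $Q(u)\le1$, and hence with $|u|^2\le k'$. There are at most $e^{k'}(\sum_{x\in\Z}e^{-x^2})^m=e^{O(k)}$ such vectors $u$. As $f$ is injective,
$$|\varphi(\Gamma_0(\rho))|\ge e^{-O(k)}N\ge e^{-O(k)}|A|.$$
On the other hand, $\varphi$ factors through $\Gamma_0/(\ker\varphi)[4]$. This lattice has covering radius at most $\rho$ and determinant at least $1/\Phi(\Gamma_0)$. So \eqref{eq-count} gives $|\varphi(\Gamma_0(\rho))|\le e^{4\pi\rho^2}\Phi(\Gamma_0)$, and the proposition follows.
\end{proof}

We will run the greedy process on $B$ starting from $\Gamma_0$. To see that it stops quickly, we must show that $j$ adjoined elements enlarge the relevant sumsets by much less than $2^j$. Theorem \ref{thm-pr}(i) gives only a factor $K^{O(j)}$, and the next lemma improves this. Its smoothing step is the familiar extraction of a Bernoulli part from a random walk, as in \cite{Mineka}. For $\lambda\ge1$ and $b_1,\ldots,b_j\in B$, put $J=j+k$ and
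$$S_\lambda(b_1,\ldots,b_j)=\Big\{\sum_{i=1}^jx_ib_i:\,x\in\Z^j,\ \sum_{i=1}^j|x_i|\le\lambda J\Big\}+\big\lfloor\lambda t\sqrt{J/k}\big\rfloor(B-B).$$

\begin{lemma}\label{lem-growth}
$|S_\lambda(b_1,\ldots,b_j)|\le2^{j/2}e^{O_\lambda(k)}|A|$.
\end{lemma}

\begin{proof}
Put $b_i=0$ for $j<i\le J$, and let $q=\lfloor\lambda t\sqrt{J/k}\rfloor$. We have $|(t+1)B|/|B|\le K^{t+1}L\le(2K)^t$. So one of the sets $T\in\{B,2B,\ldots,tB\}$ satisfies $|T+B|\le2K|T|$. Let $\eta=1/(4K)$, and choose a maximal set $U\subseteq B$ such that $|(T+u)\cap(T+u')|<\eta|T|$ for all distinct $u,u'\in U$. The Cauchy--Schwarz inequality, applied to $\sum_{u\in U}1_{T+u}$, gives $|U|^2\le2K(|U|+\eta|U|^2)$. Hence $|U|\le4K$. By maximality, we can write
$$b_i=u_i+d_i\quad\text{with}\quad u_i\in U\quad\text{and}\quad|T\cap(T-d_i)|\ge\eta|T|.$$

We next find a set that is nearly invariant under the $d_i$ on average. Let $\delta_x$ be the unit mass at $x$, and let $\beta_i=(\delta_0+\delta_{d_i})/2$. Then $\mu_T\ge\eta\,\mu_{T\cap(T-d_i)}*\beta_i$ pointwise. Consequently, for $p\ge1$, the convolution power $\tau=\mu_T^{*p}$ is a mixture of translates of the measures $\beta_i^{*l}$, where $l$ is binomially distributed with parameters $p$ and $\eta$. We have
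$$\tfrac12\|\beta_i^{*l}-\delta_{d_i}*\beta_i^{*l}\|_1\le2^{-l}\binom l{\lfloor l/2\rfloor}\le(l+1)^{-1/2},$$
and the mean of $1/(l+1)$ is at most $1/(p\eta)$. Thus $\frac12\|\tau-\delta_{d_i}*\tau\|_1\le(p\eta)^{-1/2}$. The level sets $F_y=\{x:\,\tau(x)>y\}$ therefore satisfy
$$\int_0^\infty|F_y|\,dy=1\quad\text{and}\quad\int_0^\infty|(F_y+d_i)\setminus F_y|\,dy\le(p\eta)^{-1/2}.$$
So there is a nonempty set $F\subseteq ptB$ for which the numbers $\varepsilon_i=|(F+d_i)\setminus F|/|F|$ satisfy $\sum_{i=1}^J\varepsilon_i\le J(p\eta)^{-1/2}$.

Let $w\ge1$ be an integer, and put $I_i=\{xd_i:\,x\in[-w,w]\}$. Then $|F+I_i|\le(1+2w\varepsilon_i)|F|$. By Theorem \ref{thm-pr}, the set $E=I_1+\cdots+I_J+q(B-B)$ satisfies
$$|E|\le|F+q(B-B)|\prod_{i=1}^J(1+2w\varepsilon_i)\le K^{pt+2q}\exp\big(2wJ(p\eta)^{-1/2}\big)|A|.$$
If $\sum|x_i|\le\lambda J$, then rounding toward zero gives $x_i=wy_i+z_i$ with $|z_i|<w$ and $\sum|y_i|\le\lambda J/w$. Hence $S_\lambda(b_1,\ldots,b_j)$ is covered by the translates $\sum x_iu_i+w\sum y_id_i+E$. The sum $\sum x_iu_i$ takes at most $(2\lambda J+1)^{4K}$ values. For any $0<\theta<1$, the number of vectors $y$ is at most $\theta^{-\lambda J/w}\big(\frac{1+\theta}{1-\theta}\big)^J$.

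Choose $\theta$ small, and then $w=O_\lambda(1)$, so that this last quantity is at most $2^{J/8}$. Then choose $p=O_\lambda(K)$ so that $\exp(2w(p\eta)^{-1/2})\le2^{1/8}$. We obtain
$$|S_\lambda(b_1,\ldots,b_j)|\le2^{J/4}(2\lambda J+1)^{4K}K^{pt+2q}|A|\le2^{J/4}e^{O_\lambda(\sqrt{Jk})}|A|,$$
using $Kt\log K\le k\le J$ and $K\log k=O(k)$. Since $e^{O_\lambda(\sqrt{Jk})}\le2^{J/4}e^{O_\lambda(k)}$, the lemma follows.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We begin with (ii). Run the greedy process on $B$, starting from the lattice $\Gamma_0$ of Proposition \ref{prop-base}. Let $\Gamma_j=\Gamma_0\oplus\Z^j$ be the lattice obtained after adjoining $b_1,\ldots,b_j$. Its rank is $O(j+k)$. By Proposition \ref{prop-base} and the Cauchy--Schwarz inequality, there is an absolute constant $\lambda$ such that
\begin{equation}\label{eq-ball}
\varphi\big(\Gamma_j(2+8\kappa\sqrt{\rk\Gamma_j})\big)\subseteq S_\lambda(b_1,\ldots,b_j).
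\end{equation}
Lemmas \ref{lem-potential}(i) and \ref{lem-growth} now give
\begin{equation}\label{eq-squeeze}
2^je^{-O(k)}|A|\le\Phi(\Gamma_j)\le2^{j/2}e^{O(k)}|A|.
\end{equation}
So the process stops at some $j=O(k)$, which we now fix.

Let $\Lambda$ be the kernel of $\varphi:\Gamma_j\to\Z$, and set $M=\Gamma_j/\Lambda[8]$. This is a lattice of rank $O(k)$. We also write $\varphi$ for the induced map $M\to\Z$, and we define
$$P=\varphi(M(2)).$$
By Lemma \ref{lem-potential}(ii), $B\subseteq P$. By \eqref{eq-quot}, every nonzero vector in the kernel $\Lambda/\Lambda[8]$ has length greater than $8$. So $\varphi$ is injective on $M(4)$, and $P$ is $2$-proper. By \eqref{eq-cov}, each point of $M(2)$ is the projection of a point of $\Gamma_j$ of length at most $2+8\kappa\sqrt{\rk\Gamma_j}$. Hence \eqref{eq-ball} yields
\begin{equation}\label{eq-P}
P\subseteq S_\lambda(b_1,\ldots,b_j)\subseteq n(B-B)
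\end{equation}
with $n=O(k)$. Lemma \ref{lem-growth} gives $|P|\le e^{O(k)}|A|$, and Theorem \ref{thm-pr}(i) gives $|P|\le K^{2n}|A|$. This proves (ii).

For (i), we first show that a sublattice of rank only $O(k/\log k)$ accounts for the size of $P$, up to a factor $e^{O(k)}$. We have $\cov M\le\cov\Gamma_j=O(\sqrt k)$. Also, by \eqref{eq-squeeze},
$$\frac1{\det M}=\frac{\det\Lambda[8]}{\det\Gamma_j}\le8^{\rk\Gamma_j}\Phi(\Gamma_j)\le e^{O(k)}|A|.$$
Let $\sigma=k^{-1/4}$, $M'=M[\sigma]$ and $s=\rk M'$, with $s^s$ read as $1$ if $s=0$. The two bounds in \eqref{eq-count} give
\begin{equation}\label{eq-upper}
1/\det M'\le|M(\sqrt s)|\le e^{O(k)}|A|.
\end{equation}
By \eqref{eq-quot}, Theorem \ref{thm-lattice}(ii) applies to $M/M'$ dilated by $1/\sigma$. It shows that $M(2)$ meets at most $2\exp(O(\sqrt k\log^2k))=e^{O(k)}$ cosets of $M'$. Each coset contains at most $|M'(4)|$ points of $M(2)$. Using \eqref{eq-count}, \eqref{eq-cov} and $s=O(k)$, we find that
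$$\frac{|A|}L\le|M(2)|\le e^{O(k)}\,\frac{V_s(4+\kappa\sigma\sqrt s)}{\det M'}\le e^{O(k)}\,\frac{s^{-s/4}}{\det M'}.$$
Together with \eqref{eq-upper}, this gives $s^s=e^{O(k)}$ and $1/\det M'\ge e^{-O(k)}|A|$.

By Minkowski's second theorem, there are linearly independent $v_1,\ldots,v_s\in M'$ with $\prod|v_i|\le s^{s/2}\det M'$. The vectors $\sum x_iv_i$ with integers $0\le x_i\le1/(s|v_i|)$ lie in $M(1)$. So their image under $\varphi$ is a generalized arithmetic progression $P_0\subseteq P$ whose volume equals its cardinality, and
$$|P_0|\ge s^{-3s/2}/\det M'\ge e^{-O(k)}|A|.$$

We finish with a covering argument in the manner of \cite{Chang}. Choose a longest sequence $c_1,\ldots,c_l\in B$ such that $P_0+\{0,c_1\}+\cdots+\{0,c_l\}$ has exactly $2^l|P_0|$ elements. By \eqref{eq-P}, any such sumset lies in $S_\lambda(b_1,\ldots,b_j,c_1,\ldots,c_l)$. So Lemma \ref{lem-growth} gives $2^l|P_0|\le2^{(j+l)/2}e^{O(k)}|A|$, which shows that a longest sequence exists and has $l=O(k)$. By maximality,
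$$B\subseteq P_0-P_0+\{-c_1,0,c_1\}+\cdots+\{-c_l,0,c_l\}.$$
The right side is a generalized arithmetic progression of rank $s+l=O(k)$ and volume at most $2^s3^l|P|\le e^{O(k)}|A|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dimone}]
Assume $\min B=0$, and let $g=\gcd B$ and $\max B=Dg$. Take $P=\varphi(\mathcal E\cap\Z^d)$ from Theorem \ref{thm-main}(ii) with $b_0=0$, and let $x_b\in\mathcal E\cap\Z^d$ be the preimage of $b\in B$. Since $P$ is $2$-proper, the map $b\mapsto x_b$ preserves all relations $b_1+b_2=b_3+b_4$. It is therefore affine, so $x_b=(b/g)v$ for some $v\in\R^d$. As $g$ is an integer combination of elements of $B$, we have $v\in\Z^d$ and $\varphi(v)=g$. Now $Dv\in\mathcal E$, so $P$ contains $\{ig:\,i\in[-D,D]\}=P_B-P_B$. Both claims follow.
\end{proof}

The next proof reduces $A$ modulo the diameter of $B$ and counts by layers. This method comes from \cite{RuzsaDiam} and \cite{LS}, and it is also the basis of \cite{Gry}. Corollary \ref{cor-dimone} lets us show that the layers expand much faster than Kneser's Theorem alone would guarantee.

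\begin{proof}[Proof of Theorem \ref{thm-exact}]
Put $h=|B|+r=|A+B|-|A|$. Taking $c$ small, we have $h\le|A|$ in both parts. Assume $\min B=0$. We may also assume $\gcd B=1$. Indeed, if $\gcd B=g$, translate the residue classes of $A$ modulo $g$ to widely separated subsets of $g\Z$, and then divide both sets by $g$. This changes neither $|A|$ nor $|A+B|$.

Let $D=\max B=|P_B|-1$ and $G=\Z/D\Z$, and let $\overline B$ be the image of $B$ in $G$. Corollary \ref{cor-dimone}, with $K=2$, gives $G=n(\overline B-\overline B)$ for some $n=O(\log L)$, and we may assume $n\ge\log(8L)$. By Theorem \ref{thm-pr}(i), every nonempty $X\subseteq G$ satisfies $D\le(|X\pm\overline B|/|X|)^{2n}|X|$, for either sign. Hence
\begin{equation}\label{eq-expand}
|X\pm\overline B|-|X|\ge\frac{|X|}{2n}\log\frac D{|X|}.
\end{equation}

For $i\ge1$, let $A_i\subseteq G$ be the set of classes containing at least $i$ elements of $A$, and put $h_i=|A_i+\overline B|-|A_i|\ge0$. Each class in $A_l+\overline B$ contains at least $l$ elements of $A+B$. Since $0,D\in B$, each class in $A_l$ contains at least $l+1$ of them. Thus $|A+B|\ge\sum_{l\le i}|A_l+\overline B|+\sum_{l\ge i}|A_l|$, that is,
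\begin{equation}\label{eq-layers}
h\ge|A_i|+h_1+\cdots+h_i\quad\text{for all }i\ge1.
\end{equation}
Let $m$ be the number of indices $i$ with $|A_i|>D/2$; these are the first $m$ indices. For $i>m$, \eqref{eq-expand} gives $|A_i|\le3nh_i$. So \eqref{eq-layers} yields
\begin{equation}\label{eq-total}
|A|=\sum_i|A_i|\le(m+3n)h.
\end{equation}
Under either hypothesis, $|A|>3nh$ if $c$ is small. Then $m\ge1$, and so $D<2|A_1|\le2h$. This proves (i).

For (ii), suppose for a contradiction that $D>h$. For $i\in[1,m]$, set
$$Y_i=G\setminus(A_i+\overline B),\qquad u_i=D-h+h_1+\cdots+h_{i-1},\qquad z_i=\log(D/u_i).$$
By \eqref{eq-layers}, $1\le u_i\le|Y_i|<D/2$. The set $Y_i-\overline B$ avoids $A_i$, so it has at most $|Y_i|+h_i$ elements. The function $y\log(D/y)$ is concave, and its value at $D/2$ is more than half its maximum. So \eqref{eq-expand}, applied to $Y_i$, gives
\begin{equation}\label{eq-step}
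h_i\ge\frac{|Y_i|}{2n}\log\frac D{|Y_i|}\ge\frac{u_iz_i}{4n}.
\end{equation}

Since $Y_1$ is nonempty, the stabilizer $H$ of $A_1+\overline B$ is a proper subgroup. As $\overline B$ contains $0$ and generates $G$, it meets at least two $H$-cosets. Kneser's Theorem then gives $h_1\ge|\overline B+H|-|H|\ge|\overline B|/2\ge|B|/4$. Since $D<2|A|$, it follows that $z_i\le\log(8L)\le n$ for $i\in[2,m]$. For $2\le i<m$, we deduce from \eqref{eq-step} that
$$z_{i+1}\le z_i-\log\Big(1+\frac{z_i}{4n}\Big)\le\Big(1-\frac1{8n}\Big)z_i.$$
Thus either $m=1$ or $\log2<z_m\le e^{-(m-2)/(8n)}\log(8L)$. In both cases $m=O(n\log\log L)$. Now \eqref{eq-total} gives $|A|=O(h\log L\log\log L)$, which contradicts the hypothesis when $c$ is small. Therefore $|P_B|=D+1\le h+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-scale}]
Let $K=1+c/(s\log L)$. If $c$ is small, then Theorem \ref{thm-pr}(ii) gives a nonempty $A'\subseteq A$ with $|A'+sB|\le2|A'|$. Apply Theorem \ref{thm-main}(ii) to $A'$ and $sB$. We obtain a $2$-proper progression $P'=\varphi(\mathcal E\cap\Z^d)$ with $sB\subseteq P'\subseteq ns(B-B)$ and $d\le n=O(\log L)$. For small $c$, we have $|P'|\le K^{2ns}|A|\le2|A|$.

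Given $b\in B$ and $i\in[0,s]$, let $x_i\in\mathcal E\cap\Z^d$ be the preimage of $ib$. Properness gives $x_{i+1}=x_i+x_1$ for $i<s$, so $sx_1=x_s\in\mathcal E$. Hence $P=\varphi(s^{-1}\mathcal E\cap\Z^d)$ contains $B$. It is $2s$-proper, and $sP\subseteq P'$.
\end{proof}

\section{Concluding Remarks}

Two gaps remain between our bounds and the examples of the introduction. The first is the factor $\log\log L$ in Theorem \ref{thm-exact}(ii), which we have not been able to remove. It enters only in counting the layers that fill more than half of $\Z/D\Z$. We expect that a hypothesis $|B|+r\le c|A|/\log L$ is enough.

The second is the exponent of $L$ in Theorem \ref{thm-main}(ii). Its order lies between $(K-1)^2$ and $K-1$ as $K\to1$, and between $K/\log K$ and $K\log K$ as $K\to\infty$. In the example $B=\{0,1,2,4,\ldots,2^m\}$, the sets $iB$ grow like Hamming balls in the discrete cube. It seems plausible that this example is extremal, in which case the optimal exponent in Corollary \ref{cor-dimone} would be $1/H(\frac1{K+1})-1$.

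\end{document}
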